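\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathcal F}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Lip{\mathrm{Lip}}
\newcommand\ve{\varepsilon}

\begin{document}
\title[Isometric copies of $\ell_1$ and $\ell_\infty$]{Isometric copies of $\ell_1$ in Lipschitz-free spaces and of $\ell_\infty$ in their duals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cúth and Johanis proved that $\Lip_0(M)$ contains $\ell_\infty$ isometrically for every infinite metric space $M$, and that $\F(M)$ contains a $1$-complemented isometric copy of $\ell_1$ if the completion of $M$ has an accumulation point or an infinite ultrametric subset.
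We give a short and elementary proof of both statements.
One argument handles all bounded sequences, whether they are convergent, separated or ultrametric, and one greedy choice handles all unbounded sets.
\end{abstract}
\maketitle

\section*{Introduction}

The Lipschitz-free space $\F(M)$ is a Banach space which turns Lipschitz mappings on a metric space $M$ into linear operators.
Its dual is the space of Lipschitz functions $\Lip_0(M)$.
The few facts about these spaces that we need are listed at the end of this section.

Cúth, Doucha and Wojtaszczyk \cite[Theorem~1]{CDW} showed that $\ell_\infty$ embeds isomorphically into $\Lip_0(M)$ whenever $M$ is infinite, and they left open whether the embedding can be made isometric.
Cúth and Johanis settled this with the following theorem, of which we give a new proof.
A subset $N$ of a metric space $(M,\rho)$ is called ultrametric if $\rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\}$ for all $x,y,z\in N$.

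\begin{theorem}[{\cite[Theorem~1]{CJ}}]\label{t:main}
For every infinite metric space $M$ there is a linear isometric embedding of $\ell_\infty$ into $\Lip_0(M)$.
If the completion of $M$ has an accumulation point or an infinite ultrametric subset, then $\ell_1$ is linearly isometric to a $1$-complemented subspace of $\F(M)$.
\end{theorem}

The two assertions are Theorem~\ref{t:linfty} and Proposition~\ref{p:l1} below.

As in \cite{CJ}, we look for disjoint balls which touch, or almost touch, in pairs.
Most of the work in \cite{CJ} lies in finding the radii.
Eight different choices are made there, four of them for ultrametric spaces, whose sequences are first classified by the monotonicity of their distances.
Our simplification rests on the following observation.
After passing to a subsequence, a bounded sequence $\{y_n\}$ has iterated limits $d_m=\lim_n\rho(y_m,y_n)$ and $d=\lim_m d_m$, and the number $d_m-\frac d2$ can serve as the distance from $y_m$ to a limit point, \emph{even if the sequence has no limit}.
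So the argument for convergent sequences works for all bounded sequences (Lemma~\ref{l:bounded}).
The two additional hypotheses of Theorem~\ref{t:main} then yield one and the same inequality, and no classification is needed.

Several ingredients are taken from \cite{CJ}.
Lemma~\ref{l:packing} is \cite[Lemma~4]{CJ}; we reprove it more briefly, using the same tent functions and the same repetition of coordinates.
Shrinking two balls by half of their overlap is the device applied to convergent sequences in \cite[Theorem~5]{CJ}, see also \cite[Theorem~4.2]{DMQR}.
The limits $d_m$ and $d$ occur in \cite{CJ} as well.
To the best of our recollection these limits, with a case distinction similar to ours, are also used in \cite[Section~4]{CJLR} to construct copies of $c_0$ consisting of pointwise norm-attaining functions on a subset of $M$.
Finally, Lemma~\ref{l:unbounded} modifies the unbounded case of \cite[Theorem~5]{CJ}: we always take the largest admissible radius, which settles the unbounded ultrametric case at the same time.

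Later work of Ostrovska and Ostrovskii shows that the second assertion of Theorem~\ref{t:main} fails for general infinite $M$, \cite[Theorem~3.1]{OO1}.
They also characterised the spaces $M$ for which $\F(M)$ contains $\ell_1$ isometrically in terms of minimum weight perfect matchings \cite{OO2}, and they proved that a $1$-complemented copy then exists \cite{OO3}.
The latter result relies, like its finite predecessor \cite{KMO}, on Edmonds' linear programming description of matchings.
None of these results is used in our proof.

\medskip
We now fix the notation and list the standard facts (see \cite[Section~1]{CDW}).
All vector spaces are real.
Let $(M,\rho)$ be a metric space with a base point $0$.
The space $\Lip_0(M)$ consists of the Lipschitz functions $M\to\R$ vanishing at $0$ and is normed by the Lipschitz constant.
The space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations $\delta_x$, $x\in M$.
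We have $\|\delta_x-\delta_y\|=\rho(x,y)$, and $\F(M)^*=\Lip_0(M)$ isometrically.
For every $1$-Lipschitz mapping $f$ of $M$ into a Banach space $X$ there is a linear operator $Q\colon\F(M)\to X$ with $\|Q\|\le1$ and $Q\delta_x=f(x)-f(0)$ for all $x\in M$.
Replacing $M$ by its completion does not change $\F(M)$, up to a linear isometry.
The unit vector basis of $\ell_1$ is denoted by $\{e_n\}$.

\section{\texorpdfstring{Isometric copies of $\ell_\infty$ in $\Lip_0(M)$}{Isometric copies of l-infinity in Lip0(M)}}

The goal of this section is Theorem~\ref{t:linfty}.
Lemma~\ref{l:packing} reduces both embeddings to finding a suitable family of balls, and Lemmas~\ref{l:bounded} and~\ref{l:unbounded} provide such families.

By a \emph{packing} in $M$ we mean a sequence $\{(x_n,r_n)\}$ of distinct centres $x_n\in M$ and radii $r_n\ge0$ such that
\[
r_m+r_n\le\rho(x_m,x_n)\qquad\text{for all $m\ne n$.}
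\]
Put $\lambda_n=(r_{2n-1}+r_{2n})/\rho(x_{2n-1},x_{2n})\in[0,1]$.
We call the packing \emph{tight} if $\lambda_n=1$ for all $n$, and \emph{almost tight} if $\lambda_n\to1$.

\begin{lemma}\label{l:packing}
If $M$ has an almost tight packing, then $\ell_\infty$ embeds linearly and isometrically into $\Lip_0(M)$.
If $M$ has a tight packing, then $\ell_1$ is linearly isometric to a $1$-complemented subspace of $\F(M)$.
\end{lemma}
\begin{proof}
The functions $g_n(x)=\max\{r_n-\rho(x,x_n),0\}$ are $1$-Lipschitz, and at each point at most one of them is non-zero.
Moreover,
\[
\sum_n|g_n(x)-g_n(y)|\le\rho(x,y)\qquad\text{for all $x,y\in M$.}
\]
This is clear if the sum has at most one non-zero term.
Otherwise $g_m(x)>0$ and $g_n(y)>0$ for some $m\ne n$, and the sum equals
\[
r_m-\rho(x,x_m)+r_n-\rho(y,x_n)\le\rho(x_m,x_n)-\rho(x,x_m)-\rho(y,x_n)\le\rho(x,y).
\]
Hence $f(x)=\sum_n\bigl(g_{2n-1}(x)-g_{2n}(x)\bigr)e_n$ defines a $1$-Lipschitz mapping $M\to\ell_1$.
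Let $Q\colon\F(M)\to\ell_1$, $\|Q\|\le1$, be the corresponding operator.
Since $f(x_{2n-1})=r_{2n-1}e_n$ and $f(x_{2n})=-r_{2n}e_n$, the unit vectors $u_n=(\delta_{x_{2n-1}}-\delta_{x_{2n}})/\rho(x_{2n-1},x_{2n})$ satisfy $Qu_n=\lambda_ne_n$.

Suppose that $\lambda_n\to1$.
Split $\N$ into infinitely many infinite sets.
The bounded sequences which are constant on each of these sets form a subspace isometric to $\ell_\infty$, and for each such sequence $a$ we have
$\|a\|\ge\|Q^*a\|\ge\sup_n|\langle a,Qu_n\rangle|=\sup_n\lambda_n|a_n|=\|a\|$.
So $Q^*\colon\ell_\infty\to\Lip_0(M)$ is an isometry on this subspace.

Suppose that $\lambda_n=1$ for all $n$.
The operator $S\colon\ell_1\to\F(M)$ given by $Se_n=u_n$ has norm one, and $QS$ is the identity.
So $S$ is an isometric embedding and $SQ$ is a projection of norm one onto its range.
\end{proof}

Every bounded infinite subset of $M$ contains a sequence $\{y_n\}$ of distinct points for which the finite limits
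\begin{equation}\label{e:limits}
d_m=\lim_{n\to\infty}\rho(y_m,y_n),\quad m\in\N,\qquad\text{and}\qquad d=\lim_{m\to\infty}d_m
\end{equation}
exist.
Indeed, a diagonal argument gives the limits $d_m$, and one more passage to a subsequence gives $d$.

\begin{lemma}\label{l:bounded}
If $M$ contains a sequence $\{y_n\}$ of distinct points for which the finite limits \eqref{e:limits} exist, then $M$ has an almost tight packing.
If in addition
\begin{equation}\label{e:sign}
\rho(y_m,y_n)+d\le d_m+d_n\qquad\text{for all $m\ne n$,}
\end{equation}
then $M$ has a tight packing.
\end{lemma}
\begin{proof}
Write $\rho_{mn}=\rho(y_m,y_n)$ and put
\[
h_n=d_n-\frac d2,\qquad w_{mn}=h_m+h_n-\rho_{mn}.
\]
Thus $w_{mn}$ measures the overlap of the balls of radii $h_m$ and $h_n$ around $y_m$ and $y_n$, and \eqref{e:sign} says that $w_{mn}\ge0$.
By \eqref{e:limits}, $\lim_n w_{mn}=0$ for each $m$.
The triangle inequality gives $|h_m-h_n|=|d_m-d_n|\le\rho_{mn}$.
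Letting $n\to\infty$ we get $d-d_m\le d_m$, that is, $h_m\ge0$.

Assume first that there are pairs $m<n$ with $w_{mn}>0$ and $m$ arbitrarily large.
Choose inductively pairs $P_k=\{m_k,n_k\}$, $m_1<n_1<m_2<n_2<\dotsb$, such that $\ve_k=\frac12w_{m_kn_k}>0$ and
\[
w_{ij}\le\ve_k\qquad\text{whenever $i\in P_k$, $j\in P_l$ and $k<l$.}
\]
This is possible, since $\lim_j w_{ij}=0$ for each of the finitely many indices $i$ already chosen.
For $i\in P_k$ give $y_i$ the radius $s_i=h_i-\ve_k$.
If $P_k=\{i,j\}$, then $s_i=\frac12(\rho_{ij}+h_i-h_j)\ge0$ and $s_i+s_j=\rho_{ij}$.
If $i\in P_k$, $j\in P_l$ and $k<l$, then $s_i+s_j=\rho_{ij}+w_{ij}-\ve_k-\ve_l\le\rho_{ij}$.
So the chosen $(y_i,s_i)$, listed in increasing order of $i$, form a tight packing.

Otherwise, after discarding finitely many points, $w_{mn}\le0$ for all $m\ne n$.
This means that $\{(y_n,h_n)\}$ is itself a packing.
Under \eqref{e:sign} all these $w_{mn}$ vanish, so it is tight.
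In general $d_m=0$ for at most one $m$, as $d_m=0$ means that $y_n\to y_m$.
For every other $m$ we have $(h_m+h_n)/\rho_{mn}=1+w_{mn}/\rho_{mn}\to1$ as $n\to\infty$.
Hence there are $m_1<n_1<m_2<n_2<\dotsb$ with $(h_{m_k}+h_{n_k})/\rho_{m_kn_k}>1-\frac1k$, and the corresponding subsequence of the packing is almost tight.
\end{proof}

\begin{lemma}\label{l:unbounded}
If $M$ has an unbounded subset $N$, then $M$ has an almost tight packing.
If in addition $N$ is ultrametric, then $M$ has a tight packing.
\end{lemma}
\begin{proof}
Start with any $x_1\in N$ and $r_1=0$.
Given $(x_k,r_k)$ for $k<n$, let $r(x)=\min_{k<n}\bigl(\rho(x,x_k)-r_k\bigr)$.
The function $r(x)-\rho(x,x_{n-1})$ is bounded on $M$.
So if we take $x_n\in N$ far enough from $x_1$ and put $r_n=r(x_n)$, then
\[
r_n\ge r_{n-1},\qquad r_n\ge\Bigl(1-\frac1n\Bigr)\rho(x_{n-1},x_n),\qquad\rho(x_1,x_n)>\max_{k<n}\rho(x_1,x_k).
\]
By the definition of $r_n$ we obtain a packing, and by the second inequality it is almost tight.

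If $N$ is ultrametric, then the third inequality forces $\rho(x_k,x_n)=\rho(x_1,x_n)$ for all $k<n$.
As the radii are non-decreasing, the minimum defining $r_n$ is attained at $k=n-1$.
Thus $r_{n-1}+r_n=\rho(x_{n-1},x_n)$ for all $n>1$, and the packing is tight.
\end{proof}

\begin{theorem}\label{t:linfty}
For every infinite metric space $M$ there is a linear isometric embedding of $\ell_\infty$ into $\Lip_0(M)$.
\end{theorem}
\begin{proof}
The space $M$ has an almost tight packing, by Lemma~\ref{l:bounded} if it is bounded and by Lemma~\ref{l:unbounded} if it is not.
Now apply Lemma~\ref{l:packing}.
\end{proof}

\section{\texorpdfstring{Isometric copies of $\ell_1$ in $\F(M)$}{Isometric copies of l1 in F(M)}}

The second assertion of Theorem~\ref{t:main} needs no further construction.
We only have to check inequality~\eqref{e:sign}.

\begin{proposition}\label{p:l1}
If the completion of $M$ has an accumulation point or an infinite ultrametric subset, then $\ell_1$ is linearly isometric to a $1$-complemented subspace of $\F(M)$.
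\end{proposition}
\begin{proof}
We may replace $M$ by its completion.
By Lemma~\ref{l:packing} it is enough to find a tight packing.

If distinct points $y_n$ converge to $y\in M$, then $d_m=\rho(y_m,y)$ and $d=0$.
So \eqref{e:sign} is the triangle inequality, and Lemma~\ref{l:bounded} applies.

Let $N\subset M$ be infinite and ultrametric.
If $N$ is unbounded, we use Lemma~\ref{l:unbounded}.
Otherwise take distinct points $y_n\in N$ for which the limits \eqref{e:limits} exist.
In the inequalities
\[
\rho(y_m,y_n)\le\max\{\rho(y_m,y_k),\rho(y_n,y_k)\},\qquad
\rho(y_k,y_l)\le\max\{\rho(y_m,y_k),\rho(y_m,y_l)\}
\]
let $l\to\infty$ and then $k\to\infty$.
We get $\rho(y_m,y_n)\le\max\{d_m,d_n\}$ and $d\le d_m$ for all $m$ and $n$.
Hence $\rho(y_m,y_n)+d\le\max\{d_m,d_n\}+\min\{d_m,d_n\}=d_m+d_n$, and Lemma~\ref{l:bounded} applies again.
\end{proof}

\begin{remark}
The same conclusion holds if $M$ contains a bounded infinite subset of an $\R$-tree.
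Indeed, with the notation of Lemma~\ref{l:bounded}, inequality \eqref{e:sign} follows from the four-point condition
$\rho_{mn}+\rho_{kl}\le\max\{\rho_{mk}+\rho_{nl},\rho_{ml}+\rho_{nk}\}$
by letting $l\to\infty$ and then $k\to\infty$.

On the other hand, \eqref{e:sign} cannot be dropped from the second part of Lemma~\ref{l:bounded}.
Let $M=\{y_n\}$ with $\rho(y_m,y_n)=1+\frac1n$ for $m<n$, which is one of the examples in \cite[Remark~10]{CJ}.
Here $d_m=d=1$ and $w_{mn}=-\frac1n$ for $m<n$, and by \cite[Section~2]{OO2} the space $\F(M)$ contains no isometric copy of $\ell_1$.
\end{remark}

\end{document}
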